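\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\newenvironment{note}[1][Note.]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{The functions that operate on the Weyl--H\"ormander calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the functions $f$ such that, for every H\"ormander metric $g$ on $\rr^{2n}$ and every real symbol $a\in S(1,g)$, the operator $f(a^w)$ has its symbol in $S(1,g)$. For $n\geq 2$ they are exactly the functions which are Gevrey of every order $s>1$. For $n=1$ they are the smooth functions. We also show that, for a symplectic metric, the geodesic hypothesis in Bony's smooth functional calculus is necessary.
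\end{abstract}

\section{Introduction.}

This paper answers the following question: which functions of a pseudodifferential operator are again pseudodifferential? Let $g$ be a H\"ormander metric on $\rr^{2n}$ (the definitions are recalled in \textsection\ref{sec:bac}), and let $\Psi(g)$ be the algebra of operators on $L^2(\rr^n)$ with Weyl symbol in $S(1,g)$. We say that a continuous function $f:\rr\to\cc$ \emph{operates} on $\Psi(g)$ if $f(A)\in\Psi(g)$ for every self--adjoint $A\in\Psi(g)$. Write $G^s$ for the Gevrey class of order $s$ on $\rr$. Our answer is:
\begin{equation}\label{eq:main}
\{f : f \text{ operates on every }\Psi(g)\}\;=\;
\begin{cases}
C^\infty(\rr) & \text{if } n=1,\\[2pt]
\bigcap_{s>1}G^s & \text{if } n\geq 2.
\end{cases}
\end{equation}
It comes from the following more precise statement.

\begin{thm}\label{thm:one}
\begin{enumerate}
\item[(a)] For every H\"ormander metric $g$ there is $s>1$, depending only on $n$ and on the structure constants of $g$, such that every $f\in G^s$ operates on $\Psi(g)$.
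\item[(b)] For every $n\geq2$ and every $s>1$ there is a symplectic H\"ormander metric $\gamma$ on $\rr^{2n}$ such that every function that operates on $\Psi(\gamma)$ belongs to $G^s$.
\item[(c)] If $n=1$, every smooth function operates on every $\Psi(g)$.
\end{enumerate}
\end{thm}

Smoothness is clearly necessary in \eqref{eq:main}: take the Euclidean metric and let $A$ be multiplication by $\ell\sin x_1$, with $\ell$ large. For a fixed symplectic metric we can also say exactly when smoothness is enough.

\begin{thm}\label{thm:two}
Let $\gamma$ be a symplectic H\"ormander metric. Every smooth function operates on $\Psi(\gamma)$ if and only if $\gamma$ is geodesically temperate.
\end{thm}

The usual route to a functional calculus is a characterization of pseudodifferential operators by commutators, which goes back to Beals \cite{bea}. In the Weyl--H\"ormander setting, Bony and Chemin \cite{bc} treated inverses under an additional hypothesis on the metric. The closest result to ours is due to Bony \cite{bon}: if $g$ is geodesically temperate, then the commutator characterization holds and smooth functions operate. This includes the ``if'' part of Theorem \ref{thm:two}. The same hypothesis is carried along in later work, for instance \cite[\textsection 2.6]{ler}, \cite{bss} and \cite{pp}. Theorem \ref{thm:one} shows that it cannot be removed from the smooth functional calculus, and \eqref{eq:main} says exactly what survives without it.

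The proof has three ingredients:
\begin{itemize}
\item An inequality for chains of points in phase space, valid for every metric (\textsection\ref{sec:cha}). Chains label the terms of a power $A^L$, and the inequality limits how far they can reach.
\item A bound $\exp(C|t|^\theta)$, with $\theta<1$, for the symbol of $e^{itA}$ (\textsection\ref{sec:est}).
\item A metric built around a Weierstrass curve, which shows that $\theta$ cannot be kept away from $1$ (\textsection\ref{sec:exa}).
\end{itemize}

The paper is arranged in this order, after the background material of \textsection\ref{sec:bac}. Part (a) of Theorem \ref{thm:one} is proved in \textsection\ref{sec:fun} and part (b) in \textsection\ref{sec:exa}. Smooth functions are the subject of \textsection\ref{sec:smo}, which contains part (c) and Theorem \ref{thm:two}. As an application, in \textsection\ref{sec:app} we show that the formal graph expansion of Gracia--Saz \cite{gs} is an asymptotic expansion of the symbol of $f(A)$ for every H\"ormander metric.

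\section{Background.}\label{sec:bac}

\subsection{The Weyl--H\"ormander calculus.}

Let $\sigma$ be the symplectic form on $\rr^{2n}$. A metric is a Borel family $g=(g_X)_{X\in\rr^{2n}}$ of positive definite quadratic forms. Its dual is $g_X^\sigma(T)=\sup_{T'\neq0}\sigma(T,T')^2/g_X(T')$. A positive function $m$ is a \emph{weight} for $g$ if there are $C,N$ such that
\begin{equation}\label{eq:weight}
\begin{split}
&g_X(X-Y)\leq C^{-1}\ \Longrightarrow\ \big(m(X)/m(Y)\big)^{\pm1}\leq C,\\
&\big(m(X)/m(Y)\big)^{\pm1}\leq C\big(1+g^\sigma_X(X-Y)\big)^N\quad\text{for all }X,Y.
\end{split}
\end{equation}
We call $g$ a \emph{H\"ormander metric} if $g\leq g^\sigma$ and the functions
$$m_T(X):=g_X(T)^{1/2},\qquad T\neq0,$$
satisfy \eqref{eq:weight} with constants independent of $T$. These are the \emph{structure constants} of $g$. The function $h=\sup_T (g(T)/g^\sigma(T))^{1/2}$ is then a weight.

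The space $S(m,g)$ consists of the smooth functions $a$ such that, for all $l$,
$$|\partial_{T_1}\cdots\partial_{T_l}a|\leq C_l\, m\, m_{T_1}\cdots m_{T_l}.$$
The best constants $C_l$ are its seminorms. We write $a^w$ for the Weyl quantization of $a$, and $a\star b$ for the symbol of $a^wb^w$. We use three standard results; see \cite[18.4.4, 18.5.4, 18.6.3]{hor}, and \cite[Chapter 2]{ler}, \cite{den} for the dependence on the constants.

\begin{note}[Facts:]
\begin{enumerate}
\item For small $r>0$ there are points $X_\nu$ such that the balls $\{X: g_{X_\nu}(X-X_\nu)<r^2\}$ have bounded overlap, and functions $\varphi_\nu$, supported in these balls and bounded in $S(1,g)$, such that $\sum\varphi_\nu=1$.
\item The product $\star$ is continuous from $S(m_1,g)\times S(m_2,g)$ to $S(m_1m_2,g)$. Let $a\star_lb$ be the $l$--th term of the Moyal series, so that $a\star_0b=ab$. Then $a\star_lb$ and $a\star b-\sum_{j<l}a\star_jb$ are continuous with values in $S(m_1m_2h^l,g)$. The bounds depend only on $n$ and on the constants in \eqref{eq:weight} for $g$, $m_1$, $m_2$.
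\item The norm of $a^w$ on $L^2(\rr^n)$ is bounded by a continuous seminorm of $a\in S(1,g)$.
\end{enumerate}
\end{note}

\subsection{Symplectic metrics.}\label{sec:sym}

A metric $\gamma$ is \emph{symplectic} if $\gamma=\gamma^\sigma$. It is then a H\"ormander metric if and only if
\begin{equation}\label{eq:temp}
(\gamma_X/\gamma_Y)^{\pm1}\leq C\big(1+\gamma_X(X-Y)\big)^N .
\end{equation}
For any H\"ormander metric $g$, the geometric mean $\gamma$ of $g$ and $g^\sigma$ is a symplectic H\"ormander metric with $g\leq\gamma$. Every weight for $g$ is a weight for $\gamma$, with controlled constants. This is well known \cite{bc,ler}; the argument is recalled in Appendix \ref{sec:wei}.

Let $d_\gamma(X,Y)$ be the infimum of the $\gamma$--lengths of the piecewise smooth paths from $X$ to $Y$. A symplectic H\"ormander metric is \emph{geodesically temperate} if \eqref{eq:temp} also holds with $d_\gamma(X,Y)$ in place of $\gamma_X(X-Y)$. Integrating along an almost shortest path, we see that this is equivalent to
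\begin{equation}\label{eq:geo}
1+\gamma_X(X-Y)\leq C\big(1+d_\gamma(X,Y)\big)^N
\end{equation}
for some $C,N$.

We will use two consequences of \eqref{eq:temp} alone. First, the straight segment shows that $d_\gamma(X,Y)$ is bounded by a constant times a power of $1+\gamma_X(X-Y)$. Second, a path of length $\ell$ can be cut into at most $C(1+\ell)$ \emph{unit steps}, meaning steps from $X_i$ to $X_{i+1}$ with $\gamma_{X_i}(X_{i+1}-X_i)\leq1$.

\subsection{Gevrey functions.}

A function $f$ is in $G^s$ if $|f^{(k)}|\leq C^{k+1}k!^s$ on each compact set, with $C$ depending on the set. For $s>1$ the algebra $G^s$ contains cutoff functions, and a compactly supported $f\in G^s$ satisfies $|\widehat f(t)|\leq Ce^{-c|t|^{1/s}}$ for some $c>0$. Conversely, a periodic function whose Fourier coefficients are $O(e^{-|k|^{1/s}})$ is in $G^s$. The class is preserved by analytic changes of variable.

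\section{Chains.}\label{sec:cha}

In this section $\gamma$ is any symplectic H\"ormander metric.

The positive definite quadratic forms on $\rr^{2n}\times\rr$ make up a symmetric space of nonpositive curvature. Its distance is $\dist(q,q')=(\sum\log^2\lambda_i)^{1/2}$, where the $\lambda_i$ are the eigenvalues of $q$ with respect to $q'$. The midpoint $\bar q$ of $q$ and $q'$ is their geometric mean: a basis $(v_i)$ which is orthogonal for $q$ and $q'$ is orthogonal for $\bar q$, and $\bar q(v_i)=\sqrt{q(v_i)q'(v_i)}$. For every $q''$ we have the semi--parallelogram law \cite[Chapter 6]{bha}:
\begin{equation}\label{eq:par}
\dist(q'',\bar q)^2\leq\tfrac12\dist(q'',q)^2+\tfrac12\dist(q'',q')^2-\tfrac14\dist(q,q')^2 .
\end{equation}

\begin{defin}
For $X\in\rr^{2n}$ put $q_X(T,\tau)=\gamma_X(T-\tau X)+\tau^2$. We define a distance on $\rr^{2n}$ by $\rho(X,Y)=\dist(q_X,q_Y)$.
\end{defin}

We have
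\begin{equation}\label{eq:rho}
\begin{split}
&\gamma_X\leq e^{\rho(X,Y)}\gamma_Y,\qquad 1+\gamma_X(X-Y)\leq e^{\rho(X,Y)},\\
&\rho(X,Y)\leq C+C\log\big(1+\gamma_X(X-Y)\big).
\end{split}
\end{equation}
For the first line, evaluate $q_X\leq e^{\rho(X,Y)}q_Y$ at $(T,0)$ and at $(Y,1)$. The second line follows from \eqref{eq:temp}, from
$$q_Y(T,\tau)\leq2\gamma_Y(T-\tau X)+\tau^2\big(1+2\gamma_Y(X-Y)\big),$$
and from the same inequality with $X$ and $Y$ exchanged.

The key observation is that the forms $q_Z$ stay far away from the midpoint of $q_X$ and $q_Y$.

\begin{lem}\label{lem:mid}
There are $\rho_0>0$ and $0<\eta<1/4$ such that, if $\rho(X,Y)\geq\rho_0$, then for every $Z$
$$\max\big(\rho(X,Z),\rho(Z,Y)\big)\geq(\tfrac12+3\eta)\,\rho(X,Y).$$
\end{lem}

\begin{proof}
Let $\bar q$ be the midpoint of $q_X$ and $q_Y$, and let $r=\dist(\bar q,q_Z)$. Since $q_Z(Z,1)=1$, we have $\bar q(Z,1)\leq e^r$. Decompose $(Z,1)$ along a basis which is orthogonal for both $q_X$ and $q_Y$. One of the $2n+1$ components has last coordinate at least $1/(2n+1)$. After rescaling it becomes a vector $(P,1)$ with
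$$\big(1+\gamma_X(P-X)\big)\big(1+\gamma_Y(P-Y)\big)=\bar q(P,1)^2\leq(2n+1)^4e^{2r}.$$
By \eqref{eq:rho}, $\rho(X,Y)\leq\rho(X,P)+\rho(P,Y)\leq C_0(1+r)$. If $\rho(X,Y)\geq\rho_0:=2C_0$, it follows that $r\geq\rho(X,Y)/\rho_0$. Now \eqref{eq:par} shows that the square of the maximum in the statement is at least $(\frac14+\rho_0^{-2})\rho(X,Y)^2$.
\end{proof}

Define $\theta\in(0,1)$ by $(\frac12+\eta)^{1/\theta}=\frac12$. It depends only on $n$ and on the constants in \eqref{eq:temp}. The step from the absence of approximate midpoints to an inequality such as the next one is known in metric geometry; compare Tyson and Wu \cite{tw}.

\begin{lem}\label{lem:chain}
There is a constant $C_1$ such that, for every chain $X_0,\ldots,X_L$,
\begin{equation}\label{eq:chain}
\rho(X_0,X_L)^{1/\theta}\leq C_1\sum_{i=1}^L\big(1+\rho(X_{i-1},X_i)\big)^{1/\theta}.
\end{equation}
\end{lem}

\begin{proof}
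Take $C_1=\max(\rho_0,1/\eta)^{1/\theta}$ and argue by induction on $L$. Put $R=\rho(X_0,X_L)$. The inequality is clear if $R<\rho_0$, or if some step has length at least $\eta R$. This covers $L=1$.

Otherwise, the difference $\rho(X_0,X_i)-\rho(X_i,X_L)$ goes from $-R$ to $R$ with increments smaller than $2\eta R$. At the first index $i$ where it is nonnegative, it is smaller than $2\eta R$. In particular $0<i<L$. By lemma \ref{lem:mid}, both $\rho(X_0,X_i)$ and $\rho(X_i,X_L)$ are at least $(\frac12+\eta)R$. The inductive hypothesis for the two halves shows that the right hand side of \eqref{eq:chain} is at least $2(\frac12+\eta)^{1/\theta}R^{1/\theta}=R^{1/\theta}$.
\end{proof}

Let $d(X,Y)$ be the infimum of the sum in \eqref{eq:chain} over all chains from $X$ to $Y$, with $d(X,X)=0$. Then $d$ is a distance and
\begin{equation}\label{eq:snow}
C_1^{-\theta}\rho\leq d^{\,\theta}\leq1+\rho .
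\end{equation}

\begin{defin}
A countable family $\Lambda=(X_\nu)$ is \emph{sparse} if, for some $k_0$, the sum $\sum_\nu e^{-k_0\rho(X,X_\nu)}$ is bounded uniformly in $X$.
\end{defin}

A ball of radius $r$ in the symmetric space can be covered by $Ce^{Cr}$ balls of any fixed radius. Hence a family is sparse as soon as the $\rho$--balls of some fixed radius contain a bounded number of its points. This applies, with uniform constants, to all families with mutual distances at least $1$. By \eqref{eq:rho} and bounded overlap, it also applies to the centers in Fact 1 for the metric $\gamma$.

\section{Main estimates.}\label{sec:est}

We first estimate exponentials of matrices indexed by a sparse family (\textsection\ref{sec:mat}). Then we pass from matrices to symbols (\textsection\ref{sec:mts}) and prove Theorem \ref{thm:one}(a) (\textsection\ref{sec:fun}). The passage in the opposite direction, needed for the converse statements, is in \textsection\ref{sec:stm}.

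\subsection{The exponential of a matrix.}\label{sec:mat}

Let $\Lambda$ be sparse, write $\rho_{\mu\nu}=\rho(X_\mu,X_\nu)$ and $d_{\mu\nu}=d(X_\mu,X_\nu)$, and let $\mathcal H$ be a Hilbert space. Denote by $\alg(\Lambda,\mathcal H)$ the set of matrices $B=(B_{\mu\nu})$ of bounded operators on $\mathcal H$ such that $\|B_{\mu\nu}\|\leq C_ke^{-k\rho_{\mu\nu}}$ for all $k$. It is a Fr\'echet algebra with the submultiplicative norms
$$\|B\|_k=\max\Big(\sup_\mu\sum_\nu e^{k\rho_{\mu\nu}}\|B_{\mu\nu}\|,\ \sup_\nu\sum_\mu e^{k\rho_{\mu\nu}}\|B_{\mu\nu}\|\Big).$$
In particular $t\mapsto e^{itB}$ is a smooth curve in this algebra. By Schur's test, the operator norm on $\ell^2(\Lambda;\mathcal H)$ satisfies $\|B\|\leq\|B\|_0$.

\begin{lem}\label{lem:exp}
Let $B\in\alg(\Lambda,\mathcal H)$ satisfy $\|e^{itB}\|\leq M$ for all real $t$. Then, for every $k$,
\begin{equation}\label{eq:sub}
\|e^{itB}\|_k\leq C_k\exp\big(C_k|t|^\theta\big).
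\end{equation}
If $\gamma$ is geodesically temperate, then $\|e^{itB}\|_k\leq C_k(1+|t|)^{C_k}$.
\end{lem}

\begin{proof}
We conjugate by a weight, in the manner of Combes and Thomas \cite{ct}. Fix $k\geq1$, an index $\nu_0$, and $\varepsilon,Q>0$. Let $\psi$ be the bounded diagonal matrix with entries
$$\psi_\mu=\min\big(\varepsilon d_{\mu\nu_0},\ k\,d_{\mu\nu_0}^{\,\theta},\ Q\big).$$
The function $r\mapsto\min(\varepsilon r,kr^\theta,Q)$ is nondecreasing and subadditive, so $|\psi_\mu-\psi_\nu|\leq\min(\varepsilon d_{\mu\nu},k\,d_{\mu\nu}^{\,\theta})$. Since $|e^x-1|\leq|x|e^{|x|}$, the entries of $e^\psi Be^{-\psi}-B$ have norm at most
$$\varepsilon\, d_{\mu\nu}\exp\big(k\,d_{\mu\nu}^{\,\theta}\big)\|B_{\mu\nu}\|.$$
By \eqref{eq:snow} and Schur's test, $\|e^\psi Be^{-\psi}-B\|\leq c_k\varepsilon$, with $c_k$ independent of $\varepsilon$, $Q$ and $\nu_0$. The Dyson series then gives $\|e^\psi e^{itB}e^{-\psi}\|\leq Me^{Mc_k\varepsilon|t|}$. Letting $Q\to\infty$,
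$$\|(e^{itB})_{\mu\nu_0}\|\leq M\exp\Big(Mc_k\varepsilon|t|-\min\big(\varepsilon d_{\mu\nu_0},k\,d_{\mu\nu_0}^{\,\theta}\big)\Big).$$
Choose $\varepsilon=\tau^{\theta-1}$, where $\tau=1+|t|$. If $\varepsilon r<kr^\theta$, then $r<k^{1/(1-\theta)}\tau$. Hence, for all $r\geq 0$,
$$\min(\varepsilon r,kr^\theta)\geq kr^\theta-k^{1/(1-\theta)}\tau^\theta.$$
Therefore $\|(e^{itB})_{\mu\nu}\|\leq M\exp(C_k\tau^\theta-k\,d_{\mu\nu}^{\,\theta})$ for every $k$. Together with \eqref{eq:snow} and sparseness, this proves \eqref{eq:sub}.

If $\gamma$ is geodesically temperate, take instead $\psi_\mu=\min(d_\gamma(X_\mu,X_{\nu_0}),Q)$. Since $d_\gamma\leq Ce^{C\rho}$, each iterated commutator $(\ad\psi)^jB$ is bounded, uniformly in $Q$ and $\nu_0$. Duhamel's formula gives $\|(\ad\psi)^je^{itB}\|\leq C_j\tau^j$. Thus
$$d_\gamma(X_\mu,X_\nu)^j\,\|(e^{itB})_{\mu\nu}\|\leq C_j\tau^j$$
for all $j$. By \eqref{eq:geo} and \eqref{eq:rho} we have $e^\rho\leq C(1+d_\gamma)^C$, and the polynomial bound follows.
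\end{proof}

\subsection{From matrices to symbols.}\label{sec:mts}

What follows is a version of the decomposition into confined symbols of \cite{bc}.

For each $X$ choose an affine symplectic map $\chi_X$ with $\chi_X(0)=X$ which pulls $\gamma_X$ back to the Euclidean form. Let $U_X$ be a unitary operator with $U_X^*a^wU_X=(a\circ\chi_X)^w$. We call a family of symbols $a_X$ \emph{confined} if $a_X\circ\chi_X$ is bounded in the Schwartz space. By \eqref{eq:rho}, this is the same as being bounded in $S(e^{-k\rho(\cdot,X)},\gamma)$ for every $k$. These weights satisfy \eqref{eq:weight} uniformly in $X$.

Let $H=-\Delta+|x|^2$, and let $(h_\alpha)$ be the Hermite basis. Recall that the norms $\|H^jc^wH^j\|$, $j\geq0$, define the topology of the Schwartz space of symbols $c$.

Take the partition of unity $(\varphi_\nu)$ of Fact 1 for $\gamma$, and call $\Lambda_0$ its family of centers. The $\varphi_\nu$ are confined. Hence the positive sequence
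$$w(l)=e^{-l}+\sup\big\{|\langle(\varphi_\nu\circ\chi_{X_\nu})^wh_\alpha,h_\beta\rangle| :\ \nu,\ \max(|\alpha|,|\beta|)\geq l\big\}$$
decreases faster than any power of $l$. Define $Kh_\alpha=w(|\alpha|)^{1/4}h_\alpha$ and $K_X=U_XKU_X^*$, and abbreviate $K_{X_\nu}$ to $K_\nu$. The symbols of the $K_X$ are confined. The matrix elements in the definition of $w$ are at most $\sqrt{w(|\alpha|)w(|\beta|)}$. Therefore
\begin{equation}\label{eq:fac}
\varphi_\nu^w=K_\nu M_\nu K_\nu,
\end{equation}
with operators $M_\nu$ which are uniformly bounded, even in Hilbert--Schmidt norm.

\begin{lem}\label{lem:mts}
\begin{enumerate}
\item[(i)] If $a\in S(1,\gamma)$, then $\|K_Xa^wK_Y\|\leq C_ke^{-k\rho(X,Y)}$ for all $k$.
\item[(ii)] Let $\Lambda$ be sparse. The map $Fu=(K_\nu u)_\nu$ is bounded from $L^2$ to $\ell^2(\Lambda;L^2)$. For $B\in\alg(\Lambda,L^2)$ the symbol of $F^*BF$ is in $S(1,\gamma)$, and it depends continuously on $B$.
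\end{enumerate}
\end{lem}

\begin{proof}
(i) By Fact 2, the symbol of $K_Xa^wK_Y$ is bounded in $S(e^{-k\rho(\cdot,X)-k\rho(\cdot,Y)},\gamma)$. This weight is at most $e^{-k\rho(X,Y)}$. Now use Fact 3.

(ii) By (i), the matrix $(K_\mu K_\nu)$ is in $\alg(\Lambda,L^2)$. It is the matrix of $FF^*$, so $F$ is bounded, as one sees by first taking finite subfamilies.

Next, $F^*BF=\sum K_\mu B_{\mu\nu}K_\nu$ weakly. Conjugation by $U_{X_\mu}$ turns one term into $KB'KV$, where $\|B'\|=\|B_{\mu\nu}\|$ and $V=U_{X_\nu}^*U_{X_\mu}$. By \eqref{eq:rho}, $VH^jV^*$ is a polynomial of degree $2j$ in $x$ and $\partial_x$, with coefficients $O(e^{2j\rho_{\mu\nu}})$. Hence
$$\|H^j\,KB'KV\,H^j\|\leq C_je^{2j\rho_{\mu\nu}}\|B_{\mu\nu}\|.$$
So each seminorm of the symbol of $K_\mu B_{\mu\nu}K_\nu$ in $S(e^{-k_0\rho(\cdot,X_\mu)},\gamma)$ is at most $Ce^{k\rho_{\mu\nu}}\|B_{\mu\nu}\|$, with $C$ and $k$ depending only on the seminorm. Sum first over $\nu$, which gives $C\|B\|_k$, and then over $\mu$, using sparseness.
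\end{proof}

\subsection{Functions of an operator.}\label{sec:fun}

Now let $g$ be any H\"ormander metric, let $\gamma$ be the geometric mean of $g$ and $g^\sigma$, and let $\theta$ be the exponent attached to $\gamma$.

\begin{lem}\label{lem:ut}
Let $a\in S(1,g)$ be real, and let $u_t$ be the symbol of $e^{ita^w}$. Then $u_t\in S(1,g)$, and each of its seminorms is at most $C\exp(C|t|^\theta)$. If $\gamma$ is geodesically temperate, each seminorm grows at most polynomially in $t$.
\end{lem}

\begin{proof}
Use the family $\Lambda_0$. Let $\mathbf M$ be the diagonal matrix $(M_\nu)$, and put $F'=F^*\mathbf M$. By \eqref{eq:fac}, $F'F=1$. By lemma \ref{lem:mts}(i), the matrix $B=Fa^wF'$ is in $\alg(\Lambda_0,L^2)$. Moreover
$$e^{itB}=1-FF'+Fe^{ita^w}F',\qquad e^{ita^w}=F^*\,\mathbf Me^{itB}\,F .$$
The first identity shows that lemma \ref{lem:exp} applies to $B$. The second one and lemma \ref{lem:mts}(ii) show that $u_t$ is a smooth curve in $S(1,\gamma)$, with the stated growth in that space.

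It remains to replace $\gamma$ by $g$. For a constant vector $T$, the operator $\partial_T$ is a derivation of $\star$. Differentiating $u_{t-r}\star\partial_Tu_r$ with respect to $r$, we obtain
\begin{equation}\label{eq:duh}
\partial_Tu_t=i\int_0^tu_{t-r}\star\partial_Ta\star u_r\,dr .
\end{equation}
The $m_T$ are weights for $\gamma$, uniformly in $T$. Since $a\in S(1,g)$ and $g\leq\gamma$, the symbol $\partial_{T_1}\cdots\partial_{T_l}a$ is bounded in $S(m_{T_1}\cdots m_{T_l},\gamma)$, uniformly in the $T_i$.

Apply $l-1$ derivatives to \eqref{eq:duh}. By the Leibniz rule, Fact 2 and induction on $l$, every seminorm of $\partial_{T_1}\cdots\partial_{T_l}u_t$ in $S(m_{T_1}\cdots m_{T_l},\gamma)$ has the stated growth, uniformly in the $T_i$. The seminorm of order zero is the bound required for $S(1,g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}(a)]
Take $1<s<1/\theta$ and $f\in G^s$. After multiplying $f$ by a cutoff in $G^s$ equal to $1$ on the spectrum of $a^w$, we may assume that $|\widehat f(t)|\leq Ce^{-c|t|^{1/s}}$. The symbol of $f(a^w)$ is
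\begin{equation}\label{eq:fou}
\frac1{2\pi}\int\widehat f(t)\,u_t\,dt .
\end{equation}
Since $1/s>\theta$, lemma \ref{lem:ut} shows that it is in $S(1,g)$.
\end{proof}

\subsection{From symbols to matrices.}\label{sec:stm}

\begin{lem}\label{lem:stm}
Let $\gamma$ be a symplectic H\"ormander metric. There is $R_0\geq1$ with the following property. Let $\Lambda$ be a family with $\rho_{\mu\nu}\geq R_0$ for $\mu\neq\nu$, and let $B\in\alg(\Lambda,\cc)$ be self--adjoint. If $f$ operates on $\Psi(\gamma)$, then $f(B)\in\alg(\Lambda,\cc)$.
\end{lem}

\begin{proof}
Write $\alg=\alg(\Lambda,\cc)$. The unit vectors $e_\nu=U_{X_\nu}h_0$ satisfy $K_\nu e_\nu=w(0)^{1/4}e_\nu$. Define $P:\ell^2(\Lambda)\to L^2$ by $Pc=\sum c_\nu e_\nu$. Lemma \ref{lem:mts} shows that $P$ is bounded and that
$$P^*\,\Psi(\gamma)\,P\subset\alg,\qquad P\,\alg\,P^*\subset\Psi(\gamma).$$
By lemma \ref{lem:mts}(i) and Schur's test, the Gram matrix $Q=P^*P\in\alg$ satisfies $\|Q-1\|\leq Ce^{-R_0}$, with $C$ independent of $\Lambda$. Choose $R_0$ so that this is at most $1/2$.

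On $[\frac12,\frac32]$ the function $x^{-1/2}$ agrees with a compactly supported function in $G^s$, $1<s<1/\theta$. Hence $Q^{-1/2}\in\alg$, by lemma \ref{lem:exp} and Fourier inversion. So $J=PQ^{-1/2}$ is an isometry, and $A=JBJ^*$ is a self--adjoint element of $\Psi(\gamma)$. Finally, $f(B)=J^*f(A)J\in\alg$.
\end{proof}

\section{The case of two or more degrees of freedom.}\label{sec:exa}

We now prove Theorem \ref{thm:one}(b). Fix $s>1$ and put $\kappa=1/s$. We are going to build a metric which, along a curve of bounded speed, is distorted by $\exp(c|t|^\kappa)$ in time $t$. It is first prescribed on the curve and then extended. It depends only on the three coordinates
$$z=(z_1,z_2,z_3)=(x_1,\xi_1,x_2).$$

\subsection{The curve.}

Choose $\lambda>1$ so large that
\begin{equation}\label{eq:lam}
\frac{2}{\lambda^\kappa-1}+\frac{2\pi}{\lambda^{1-\kappa}-1}\leq\frac18,
\end{equation}
and define
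$$b_1(t)=\sum_{j\geq0}\lambda^{\kappa j}\Big(\cos\frac{2\pi t}{\lambda^j}-1\Big),\qquad b_2=-b_1,\qquad b_3(t)=\sum_{j\geq0}\lambda^{\kappa j}\sin\frac{2\pi t}{\lambda^j}.$$
The curve is $\zeta_i(t)=\int_0^te^{b_i(u)}du$, for $i=1,2,3$. Put $\delta(t,t')=\frac18\lambda^{-\kappa}|t-t'|^\kappa$. Bounding the increment of the $j$--th term by $\lambda^{\kappa j}\min(2,2\pi\lambda^{-j}|t-t'|)$, we find $N\geq1$ such that
\begin{equation}\label{eq:hol}
|b_i(t)-b_i(t')|\leq N\delta(t,t').
\end{equation}

\begin{lem}\label{lem:sep}
If $|t-t'|\geq1$, there is an index $i$ such that
$$\log|\zeta_i(t)-\zeta_i(t')|\geq\max\big(b_i(t),b_i(t')\big)+\delta(t,t')-C .$$
\end{lem}

\begin{proof}
Say $\lambda^j\leq t'-t<\lambda^{j+1}$. Assign to each index $i$ an endpoint of $[t,t']$ at which $\max(b_i(t),b_i(t'))$ is attained. Two indices receive the same endpoint $p$. Let $I\subset[t,t']$ be the interval of length $\lambda^j$ which has $p$ as an endpoint.

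Of any two of the functions $\cos$, $-\cos$, $\sin$, one is at most $1/\sqrt2$ at $2\pi p/\lambda^j$. Hence, for one of our two indices $i$, the $j$--th term of $b_i$ exceeds its value at $p$ by more than $\lambda^{\kappa j}/4$ at some point $u\in I$. By \eqref{eq:lam}, the other terms together vary by at most $\lambda^{\kappa j}/8$ on $I$. So $b_i(u)\geq b_i(p)+\delta(t,t')$. Now integrate $e^{b_i}$ over a unit subinterval of $[t,t']$ containing $u$, and use \eqref{eq:hol}.
\end{proof}

To measure the position of $z\in\rr^3$ relative to $\zeta(t)$, set $\varepsilon=1/(2N+2)$ and
\begin{equation*}
\begin{split}
r_i(t,z)&=\log\big(1+e^{-b_i(t)}|z_i-\zeta_i(t)|\big),\\
\omega_t(z)&=\max\big((1-\varepsilon)\,r_1(t,z),\ 2Nr_2(t,z),\ 2Nr_3(t,z)\big).
\end{split}
\end{equation*}
Note that $\varepsilon\leq1/4$ and $r_i(t,z)\leq2\omega_t(z)$.

\begin{lem}\label{lem:pair}
For all $t,t'$, and at every point $z$,
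\begin{align}
\delta(t,t')&\leq C(1+\omega_t+\omega_{t'}),\label{eq:p1}\\
b_1(t')-b_1(t)&\leq(1-\varepsilon)\,\omega_t+C(1+\omega_{t'}).\label{eq:p2}
\end{align}
\end{lem}

\begin{proof}
We may assume $|t-t'|\geq1$. Write $\delta=\delta(t,t')$. By lemma \ref{lem:sep} and the triangle inequality, there are $i$ and $p\in\{t,t'\}$ such that
$$b_i(p)+r_i(p,z)\geq\max\big(b_i(t),b_i(t')\big)+\delta-C .$$
In particular $r_i(p,z)\geq\delta-C$, which gives \eqref{eq:p1}.

Let $D=b_1(t')-b_1(t)$, so that $D\leq N\delta$. If $p=t'$, then $D\leq C(1+\omega_{t'})$. If $p=t$ and $i\neq1$, then $D\leq\omega_t/2+C$. If $p=t$ and $i=1$, then $r_1(t,z)\geq D+\delta-C\geq(1+1/N)D-C$, and so
$$D\leq(1-2\varepsilon)\,r_1(t,z)+C\leq(1-\varepsilon)\,\omega_t+C .$$
This proves \eqref{eq:p2} in all cases.
\end{proof}

\subsection{The metric.}

We extend $b_1$ and $b_3$ by means of lower envelopes, as in McShane's extension of Lipschitz functions \cite{mcs}. For a small $\tau>0$, to be fixed in a moment, define
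\begin{equation*}
\begin{split}
E_0(z)&=\min_t\big[b_1(t)+\omega_t(z)\big],\\
E_1(z)&=\min_t\big[b_1(t)+\omega_t(z)-\tau b_3(t)\big],\\
E_2(z)&=\min_t\big[b_1(t)+\omega_t(z)+\tau\omega_t(z)\big],
\end{split}
\end{equation*}
and let $\omega(z)=\min_t\omega_t(z)$. By \eqref{eq:hol} and lemma \ref{lem:pair} with $t'=0$, if $\tau$ is small then all these functions of $t$ tend to $+\infty$ as $|t|\to\infty$, locally uniformly in $z$. So the minima exist and are continuous in $z$. We say that $t$ is \emph{active} at $z$ if it attains one of $E_0(z)$, $E_1(z)$, $E_2(z)$.

Compare an active $t$ with a $t'$ such that $\omega_{t'}=\omega$. Using \eqref{eq:hol} and \eqref{eq:p1},
$$b_1(t)+\omega_t\leq b_1(t')+\omega+C\tau(1+\omega+\omega_t).$$
By \eqref{eq:p2}, $\varepsilon\omega_t\leq C(1+\omega)+C\tau\omega_t$. Hence, for all small $\tau$,
\begin{equation}\label{eq:act}
\omega\leq\omega_t\leq C_2(1+\omega)\qquad\text{for active }t,
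\end{equation}
with $C_2$ independent of $\tau$. In particular the values of $b_3$ at two active times differ by at most $C_3(1+\omega)$, with $C_3$ independent of $\tau$.

Comparing an active $t$ with a time which attains $E_0$, we now get $b_1(t)+\omega_t\leq E_0+C\tau(1+\omega)$. Fix $\tau$ so that $C\tau\leq1/2$ here, and put
$$\alpha=E_0,\qquad R=\frac{E_2-E_0}{\tau},\qquad\beta=\frac{E_0-E_1}{\tau}-(C_3+1)R .$$
From the definitions and \eqref{eq:act}, $\omega\leq R\leq C_2(1+\omega)$. Also, $(E_0-E_1)/\tau$ lies between the values of $b_3$ at a time attaining $E_0$ and at a time attaining $E_1$. Therefore, for every active $t$,
\begin{equation}\label{eq:box}
\frac{\omega-1}{2}\leq\alpha-b_1(t)\leq\omega_t,\qquad\beta-b_3(t)\leq C_3-\omega .
\end{equation}
Using \eqref{eq:hol} and \eqref{eq:p1} once more, we have for every $t$, active or not,
\begin{equation}\label{eq:rough}
|\alpha-b_1(t)|+|\beta-b_3(t)|\leq C(1+\omega_t).
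\end{equation}

The metric is
\begin{equation}\label{eq:metric}
\gamma=e^{-2\alpha}dx_1^2+e^{2\alpha}d\xi_1^2+e^{-2\beta}dx_2^2+e^{2\beta}d\xi_2^2+\sum_{j\geq3}(dx_j^2+d\xi_j^2).
\end{equation}

\begin{lem}\label{lem:metric}
The metric \eqref{eq:metric} is a symplectic H\"ormander metric.
\end{lem}

\begin{proof}
It is clearly symplectic. For $v\in\rr^3$ put
$$|v|_z=\max\big(e^{-\alpha(z)}|v_1|,\ e^{\alpha(z)}|v_2|,\ e^{-\beta(z)}|v_3|\big),$$
and let $D(z,z')=\log(1+|z'-z|_z)$. To obtain \eqref{eq:temp} it is enough to prove
\begin{equation}\label{eq:goal}
|\alpha(z)-\alpha(z')|+|\beta(z)-\beta(z')|\leq C\big(1+D(z,z')\big).
\end{equation}

\emph{Step 1: a one--sided bound.} Let $c=\varepsilon/C_2$. We claim that
\begin{equation}\label{eq:one}
D(z,z')\leq cR(z)\quad\Longrightarrow\quad E_j(z')\leq E_j(z)+C_4,\quad j=0,1,2.
\end{equation}
Let $v=z'-z$ and let $t$ be active at $z$. Then $|v|_z\leq e^{\varepsilon(1+\omega(z))}$, and \eqref{eq:box} gives
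$$e^{-b_1(t)}|v_1|\leq Ce^{(1+\varepsilon)\omega_t(z)},\qquad e^{-b_2(t)}|v_2|\leq C,\qquad e^{-b_3(t)}|v_3|\leq C .$$
Since $(1-\varepsilon)(1+\varepsilon)\leq1$, it follows that $\omega_t(z')\leq\omega_t(z)+C$. Taking for $t$ a time which attains $E_j(z)$, we get \eqref{eq:one}.

\emph{Step 2: near points.} Suppose that $D(z,z')\leq cR(z)/2$ and $R(z)\geq R_1$, where $R_1$ is a large constant. For $y$ in the segment from $z$ to $z'$, let $\Theta(y)=\max_j|E_j(y)-E_j(z)|$.

If $\Theta(y)\leq C_4+1$, then the values of $\alpha$, $\beta$ and $R$ at $y$ and at $z$ differ by at most a constant $C_5$. Choosing $R_1$ with $cR_1/2\geq(1+c)C_5$, we obtain
$$D(y,z)\leq cR(z)/2+C_5\leq cR(y).$$
So \eqref{eq:one} applies both to $(z,y)$ and to $(y,z)$, and in fact $\Theta(y)\leq C_4$. As $\Theta$ is continuous and $\Theta(z)=0$, we conclude that $\Theta(z')\leq C_4$. This gives \eqref{eq:goal}.

\emph{Step 3: far points.} In the remaining case, $R(z)\leq C(1+D(z,z'))$. Choose $t$ with $\omega_t(z)=\omega(z)\leq R(z)$. By \eqref{eq:rough} at $z$ and the triangle inequality,
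$$\omega_t(z')\leq C\big(1+R(z)+D(z,z')\big).$$
Now \eqref{eq:rough} at $z$ and at $z'$, with this same $t$, gives \eqref{eq:goal}.
\end{proof}

\subsection{The functions that operate.}

\begin{proof}[Proof of Theorem \ref{thm:one}(b)]
Let $X(t)\in\rr^{2n}$ be the point with $z=\zeta(t)$ and all other coordinates zero. Since $\omega_t(\zeta(t))=0$, \eqref{eq:rough} shows that $\alpha-b_1(t)$ and $\beta-b_3(t)$ are bounded at $X(t)$. Hence $\rho(X(t),X(t'))$ is bounded when $|t-t'|$ is bounded. On the other hand, lemma \ref{lem:sep} and \eqref{eq:rho} give
\begin{equation}\label{eq:far}
\rho\big(X(t),X(t')\big)\geq c|t-t'|^\kappa-C
\end{equation}
for some $c>0$. So lemma \ref{lem:stm} applies to $\Lambda=(X(Lk))_{k\in\zz}$ if $L$ is large.

For $\ell>0$, let $B$ be the matrix with $B_{k,k\pm1}=\ell/2$ and all other entries zero. It is a self--adjoint element of $\alg(\Lambda,\cc)$, and
$$f(B)_{k0}=\frac1{2\pi}\int_0^{2\pi}f(\ell\cos\phi)\,e^{-ik\phi}\,d\phi .$$
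Suppose that $f$ operates on $\Psi(\gamma)$. Then $f(B)\in\alg(\Lambda,\cc)$, and by \eqref{eq:far} these Fourier coefficients are $O(e^{-|k|^{\kappa}})$. Hence $\phi\mapsto f(\ell\cos\phi)$ is in $G^s$, and $f$ is Gevrey of order $s$ on $(-\ell,\ell)$. Since $\ell$ is arbitrary, $f\in G^s$.
\end{proof}

\section{The case of smooth functions.}\label{sec:smo}

Lemma \ref{lem:ut} and \eqref{eq:fou} show that every smooth function operates on $\Psi(g)$ whenever the geometric mean of $g$ and $g^\sigma$ is geodesically temperate. We use this in both proofs below.

\begin{proof}[Proof of Theorem \ref{thm:two}]
Only the necessity is left. Assume that $\gamma$ is not geodesically temperate. By \eqref{eq:geo} and \eqref{eq:rho}, the quotient $\rho/\log(2+d_\gamma)$ is unbounded.

Let $\Lambda$ be a maximal family with mutual $\rho$--distances at least $R_0$. A unit step has $\rho$--length at most a constant $C_*$. Make $\Lambda$ into a graph by joining the points at distance at most $R_*=2R_0+C_*$. Cut a curve into unit steps, move each point to a point of $\Lambda$ within distance $R_0$, and erase the loops. In this way we find simple paths in the graph for which the ratio
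$$\frac{\rho(\text{first vertex},\text{last vertex})}{\log(2+\text{number of edges})}$$
is arbitrarily large.

These paths can be chosen to avoid any given finite set $\Sigma$. Indeed, if a path meets $\Sigma$, consider its part before the first visit and its part after the last visit. The sum of their two numerators is at least the original numerator minus $2R_*+\operatorname{diam}\Sigma$. So there are disjoint simple paths, the $j$--th one with $L_j$ edges and endpoints $\mu_j,\nu_j$, such that
\begin{equation}\label{eq:paths}
\rho_{\mu_j\nu_j}\geq j\log(2+L_j).
\end{equation}

On each of these paths, with vertices $0,\ldots,L$, put
$$B_{k-1,k}=B_{k,k-1}=\frac{\sqrt{k(L-k+1)}}{L},$$
and let all other entries of $B$ be zero. Then $B$ is a self--adjoint element of $\alg(\Lambda,\cc)$. Each block is the perfect transfer chain of \cite{cdel}: it is the average of $L$ copies of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, acting on the symmetric tensors in $(\cc^2)^{\otimes L}$. Hence $|(e^{itB})_{\mu_j\nu_j}|=|\sin(t/L_j)|^{L_j}$, which equals $1$ at $t_j=\pi L_j/2$.

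Suppose that every smooth function operates. By lemma \ref{lem:stm}, the continuous linear forms $f\mapsto e^{\rho_{\mu_j\nu_j}}f(B)_{\mu_j\nu_j}$ on $C^\infty(\rr)$ are pointwise bounded. By the Banach--Steinhaus theorem, they are all bounded by one $C^N$ seminorm. Taking $f(x)=e^{it_jx}$, we get $e^{\rho_{\mu_j\nu_j}}\leq C(1+L_j)^N$. This contradicts \eqref{eq:paths}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}(c)]
We show that every symplectic H\"ormander metric $\gamma$ on $\rr^2$ satisfies \eqref{eq:geo}. Let $X_0,\ldots,X_L$ be a chain of unit steps. It is enough to prove that $\rho(X_0,X_L)\leq C\log(2+L)$.

Let $\mathcal B_k=\{T:\gamma_{X_k}(T)\leq1\}$. Choose $i$, $j$, $v\in\mathcal B_i$ and $v'\in\mathcal B_j$ so that $|\sigma(v,v')|$ is maximal. By Cramer's rule, every vector of every $\mathcal B_k$ has coordinates in $[-1,1]$ in the basis $v,v'$. Therefore
\begin{equation}\label{eq:span}
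X_k-X_i=p_kv+p_k'v',\qquad|p_k|,|p_k'|\leq L .
\end{equation}
The point $P=X_i+p_jv=X_j-p_j'v'$ satisfies $\gamma_{X_i}(P-X_i)\leq L^2$ and $\gamma_{X_j}(P-X_j)\leq L^2$. By \eqref{eq:rho}, $\rho(X_i,X_j)\leq C\log(2+L)$, and so $\gamma_{X_i}(v')\leq(2+L)^C$. Now \eqref{eq:span} gives $\rho(X_i,X_k)\leq C\log(2+L)$ for all $k$, in particular for $k=0$ and $k=L$.
\end{proof}

This completes the proof of \eqref{eq:main}.

\section{Application: expansion of the symbol.}\label{sec:app}

Gracia--Saz \cite{gs} computed the symbol of a function of an operator as a formal series in the Moyal algebra:
\begin{equation}\label{eq:gs}
\sum_{j\geq0}\hbar^j\,\mathcal G_j(f,a),\qquad
\mathcal G_j(f,a)=\frac1{j!}\Big(\frac i2\Big)^j\sum_\Gamma\frac{f^{(V)}(a)}{V!}\,\lambda_\Gamma(a).
\end{equation}
Here $\Gamma$ runs over the graphs with $j$ labeled edges and any number $V$ of labeled vertices, with no loops and no isolated vertices. The factor $\lambda_\Gamma(a)$ is obtained by placing $a$ at each vertex and the Poisson bivector on each edge, oriented towards the larger label. Lemma \ref{lem:ut} turns this formal series into an asymptotic one, with no extra hypothesis on the metric.

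\begin{thm}
Let $g$ be a H\"ormander metric, let $a\in S(1,g)$ be real, and let $f\in G^s$ with $1<s<1/\theta$. Then the symbol $b$ of $f(a^w)$ satisfies, for every $N\geq1$,
$$b-\sum_{j<N}\mathcal G_j(f,a)\in S(h^N,g).$$
\end{thm}

\begin{proof}
Define $P_0=1$ and, for $j\geq1$,
$$\partial_tP_j=ie^{-ita}\sum_{l=1}^ja\star_l\big(e^{ita}P_{j-l}\big),\qquad P_j(0)=0 .$$
This is the recursion for the formal Moyal exponential of $ita$. So $e^{ita}P_j(t)$ is the $j$--th coefficient of \eqref{eq:gs} for the function $x\mapsto e^{itx}$. By Fact 2, $P_j$ is a polynomial in $t$ with coefficients in $S(h^j,g)$.

Put $v_t=e^{ita}\sum_{j<N}P_j(t)$. The seminorms of $e^{ita}$ in $S(1,g)$ grow polynomially. By Fact 2, so do those of $r_t=\partial_tv_t-ia\star v_t$ in $S(h^N,g)$. Duhamel's formula reads
$$u_t-v_t=-\int_0^tu_{t-t'}\star r_{t'}\,dt' .$$
By lemma \ref{lem:ut}, each seminorm of $u_t-v_t$ in $S(h^N,g)$ is at most $C\exp(C|t|^\theta)$. Cut off $f$ outside a neighborhood of the spectrum of $a^w$ and of the range of $a$, and insert this estimate into \eqref{eq:fou}.
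\end{proof}

\appendix

\section{Weights for the symplectic metric.}\label{sec:wei}

We justify the statement made in \textsection\ref{sec:sym}. Let $g$ be a H\"ormander metric, let $\gamma$ be the geometric mean of $g$ and $g^\sigma$, and let $m$ be a weight for $g$. We may use the same $C,N$ in \eqref{eq:weight} for $g$ and for $m$.

Fix $X$. In suitable linear symplectic coordinates, $g_X=\sum\lambda_j(dx_j^2+d\xi_j^2)$ with $\lambda_j\leq1$. Then $g_X^\sigma$ has coefficients $\lambda_j^{-1}$ and $\gamma_X$ is Euclidean. So $\gamma$ is symplectic and $g\leq\gamma$.

Given $Y$, put $R=\gamma_X(Y-X)$. Write $Y-X=T_1+T_2$, where $T_1$ is the component in the planes with $\lambda_jR\leq C^{-1}$. Then $g_X(T_1)\leq C^{-1}$ and $g_X^\sigma(T_2)\leq CR^2$. Apply the first line of \eqref{eq:weight}, for both $m$ and $g$, between $X$ and $X+T_1$. Then apply the second line between $X+T_1$ and $Y$. We get
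$$\big(m(X)/m(Y)\big)^{\pm1}\leq C'(1+R)^{2N}.$$
So $m$ is a weight for $\gamma$. Taking $m=m_T$, we bound $(g_X/g_Y)^{\pm1}$, and hence $(g^\sigma_X/g^\sigma_Y)^{\pm1}$, by a constant times a power of $1+R$. The geometric mean is monotone and homogeneous \cite[Chapter 4]{bha}, so \eqref{eq:temp} follows.

\end{document}
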